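\documentclass[manuscript,screen,nonacm]{acmart}
\usepackage{stmaryrd}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pskip}{\mathsf{skip}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\rdy}{\mathit{rdy}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\evo}[2]{\langle \dot{x}=#1\,\&\,#2\rangle}
\newcommand{\spec}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\Arc}{\mathsf{Arc}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\post}{\mathit{sp}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\dur}{\mathit{dur}}
\newcommand{\disc}{\mathit{disc}}

\begin{document}

\title{Hybrid Hoare Logic Is Complete Relative to Integer Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logics for hybrid systems are known to be complete relative to oracles such as the first-order theory of differential equations (FOD), which is as strong as second-order arithmetic. We show that much less is needed. For Hybrid Communicating Sequential Processes (HCSP) with polynomial, or more generally computable analytic, dynamics, we give a compositional Hoare logic that derives each valid triple from one true $\Pi^0_2$ sentence about the natural numbers. The precondition may be any effective $F_\sigma$ set and the postcondition any effective $G_\delta$ set. This covers all semialgebraic specifications, with no assumption of robustness, compactness or bounded time. We then obtain a complete rule for freedom from livelock and divergence, whose only oracle call is the well-foundedness of a decidable tree. Finally, we prove that both oracles are optimal, and that no arithmetical oracle suffices for the dual classes of assertions or for smooth expressions in place of analytic ones.
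\end{abstract}

\keywords{Hybrid systems, Hybrid CSP, Hoare logic, relative completeness, arithmetical hierarchy, livelock}

\maketitle

\section{Introduction}

A \emph{hybrid system} (HS) couples discrete controllers with physical quantities that obey ordinary differential equations (ODEs). Such systems drive trains and land spacecraft, so their correctness calls for proof. Algorithmic verification of hybrid automata meets undecidability very early~\cite{HKPV98}, and this has motivated deductive methods. Two main lines are differential dynamic logic (d$\mathcal{L}$)~\cite{Platzer08} and the hybrid Hoare logics (HHL)~\cite{Liu10,GWZ17,Zhan23} for Hybrid CSP (HCSP)~\cite{He94,ZWR96}, a language of communicating processes with ODEs and interrupts.

No effective calculus proves all valid specifications. Following Cook~\cite{Cook78}, one asks instead for completeness relative to an \emph{oracle} that supplies true assertions. The weaker the oracle, the stronger the theorem. For integer programs, first-order arithmetic suffices. Platzer proved d$\mathcal{L}$ complete relative to the first-order theory of differential equations (FOD), and relative to its discrete fragment~\cite{Platzer08,Platzer12}. Zhan, Jin, Zhan, Wang and Guelev~\cite{Zhan23} introduced a trace-based HHL and gave both kinds of completeness theorem for HCSP. Brieger, Mitsch and Platzer~\cite{BMP24} proved completeness relative to FOD for a dynamic logic of communicating hybrid programs. These results leave two gaps:
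\begin{itemize}
\item Their oracles define the integers and quantify over the reals, so they interpret full second-order arithmetic. The completeness proofs use them even when the specification consists of polynomial inequalities.
\item They concern finite runs. Livelock and total correctness are left as future work in~\cite{Zhan23}.
\end{itemize}

In this paper we replace FOD by a small fragment of Cook's original oracle. Rounding to a grid does not achieve this by itself, because a correct system may come arbitrarily close to an error. We therefore use two integer parameters. The first, $n$, bounds the length and magnitude of a counterexample, and forces its strict inequalities to hold with a margin. The second, $m$, is the precision of the grid. For fixed $n$ the counterexamples form a compact set. Hence a triple is valid exactly when \emph{for every $n$, some precision $m$ shows that this set is empty}.

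The obstacle is continuous evolution. In HCSP an evolution stops at the first instant at which its domain fails, so a strict domain constraint has no uniform margin. Analyticity provides a substitute: a function that is analytic on $[0,1]$ and positive inside dominates $(\xi(1-\xi))^n$ for some $n$.

Our results are the following.
\begin{itemize}
\item We prove completeness relative to the true $\Pi^0_2$ sentences of $(\NN,+,\cdot)$, for all HCSP processes, effective $F_\sigma$ preconditions and effective $G_\delta$ postconditions (Theorem~\ref{thm:main}). The derivation and its single oracle sentence are computed from the triple. For arbitrary assertions, one call to FOD suffices (Corollary~\ref{cor:fod}).
\item We give a sound and complete rule for properties of infinite traces, including freedom from livelock and divergence, relative to the well-foundedness of decidable trees (Theorem~\ref{thm:live}).
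\item We show that neither oracle can be lowered in its hierarchy, that neither class of assertions can be exchanged for its dual, and that analyticity cannot be weakened to smoothness (Theorem~\ref{thm:optimal}).
\end{itemize}
One case is not settled. If the expressions are polynomial \emph{and} the assertions are quantifier-free, we do not know whether $\Pi^0_2$ can be improved to $\Pi^0_1$. We prove that this improvement is equivalent to the decidability of bounded-time reachability for polynomial ODEs, which is open (Theorem~\ref{thm:br}).

\subsection{Related Work}

Completeness without an oracle is known for special properties. Platzer and Tan~\cite{PT20} treat invariants of ODEs. Platzer and Qian treat open properties of compact initial value problems~\cite{PQ25} and robust safety over bounded time~\cite{PQ26}. Abou El Wafa and Platzer~\cite{AP26} treat robust reachability of hybrid programs. Exact safety of arbitrary processes with loops, our subject, is not recursively enumerable, so some oracle is unavoidable. Minimal arithmetical oracles for integer programs were studied by Xu, Zhang and Sui~\cite{XZS17}.

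We use several known ideas. The trace semantics, the shape of the Hoare rules, and the suggestion to detect livelock by recording internal actions come from~\cite{Zhan23}. Expressing strongest postconditions by an existential closure operator is due to Blass and Gurevich~\cite{BG87}. Relaxing a positive formula and recovering it by compactness underlies Henson's approximate satisfaction~\cite{HI02} and $\delta$-decidability~\cite{GAC12}. Axioms that discretize an ODE appear in~\cite{Platzer12}. Margins that vanish polynomially in time are used in~\cite{PQ26} at the start of a trajectory. Ordinal variants for countable nondeterminism are due to Apt and Plotkin~\cite{AP86}, and our tree is in the spirit of the Kunen--Martin theorem~\cite{Mos09}. Miller~\cite{Miller00} showed that the existence of a Zeno run is $\Sigma^1_1$-complete for semilinear hybrid automata, so our lower bound for livelock only transfers a known phenomenon to HCSP.

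Sections~\ref{sec:hcsp} and~\ref{sec:sem} fix the language and its semantics. Section~\ref{sec:logic} presents the logic and Section~\ref{sec:complete} proves the main theorem. Section~\ref{sec:live} treats infinite traces, Section~\ref{sec:optimal} contains the lower bounds, and Section~\ref{sec:concl} concludes.

\section{HCSP}\label{sec:hcsp}

Fix a \emph{signature}: a finite set of functions $\RR^r\to\RR$, of various arities, that are real analytic and computable in the sense of computable analysis~\cite{Weihrauch00}. Examples are $\exp$ and $\sin$. \emph{Expressions} $e$ are built from variables and rational constants by $+$, $-$, $\cdot$ and these functions. The empty signature gives \emph{polynomial} HCSP. A \emph{Boolean expression} $B$ is a Boolean combination of comparisons between expressions. We can write it as a disjunction of \emph{basic conditions}, which are finite conjunctions of inequalities $e\ge0$ and $e>0$.

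We use the syntax of~\cite{Zhan23}, with while loops added:
\[
\begin{array}{lcl}
c &::=& \pskip \mid y:=e \mid ch?y \mid ch!e \mid c_1\sqcup c_2 \mid c_1;c_2 \mid c^* \mid \mathsf{if}\ B\ \mathsf{then}\ c_1\ \mathsf{else}\ c_2 \mid {}\\
&& \mathsf{while}\ B\ \mathsf{do}\ c \mid \evo{f}{B} \mid \evo{f}{B}\unrhd\talloblong_{i\in I}(ch_i{*}\to c_i)\\
pc &::=& c \mid pc_1\|_{cs}pc_2
\end{array}
\]
Each sequential component has its own vector $x$ of real variables, and $y$ is one of them. The field $f$ is a vector of expressions in $x$, with entry $0$ for the variables that do not evolve. We write $ch{*}$ for an input or an output. The index set $I$ is finite, and $cs$ is the set of channels shared by the two sides. From now on $c$ also ranges over parallel processes.

\section{Operational semantics}\label{sec:sem}

A \emph{state} $s$ is a value of the vector of variables, and $s_1\uplus s_2$ joins the states of two components. A \emph{trace} is a finite list of events. There are three kinds of event:
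\begin{itemize}
\item communication events $\langle ch?,v\rangle$, $\langle ch!,v\rangle$ and $\langle ch,v\rangle$, with $v\in\RR$;
\item wait events $\langle d,f,s,\rdy\rangle$, with $0<d\le\infty$, saying that the state follows $\dot x=f$ from $s$ for time $d$ while the channel ends in $\rdy$ are ready;
\item the deadlock marker $\delta$.
\end{itemize}
Thus a trajectory is represented by its field and its initial state, as in the encoding of traces in~\cite{Zhan23}. We write $\epsilon$ for the empty list and $\cat$ for concatenation. Two ready sets are \emph{compatible} unless one contains some $ch?$ and the other $ch!$.

\paragraph{Sequential processes.}
A process denotes a relation on \emph{configurations} $(s,h)$, where $h$ is a trace. We build these relations from the following \emph{actions}.
\begin{itemize}
\item The test $B?$ leaves $(s,h)$ unchanged if $s$ satisfies $B$, and has no successor otherwise. We identify $\pskip$ with $\true?$. Assignment is as usual.
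\item $\mathsf{do}(ch!e)$ appends $\langle ch!,s(e)\rangle$ to $h$. For any $v$, $\mathsf{do}(ch?y)$ may set $y$ to $v$ and append $\langle ch?,v\rangle$.
\item $W(f,B,\rdy)$ may lead to $(p(d),h\cat\langle d,f,s,\rdy\rangle)$ for any real $d>0$ such that the solution $p$ of $\dot x=f$, $p(0)=s$, exists on $[0,d]$ and satisfies $B$ on $[0,d)$.
\item $W^\infty(\rdy)$ appends $\langle\infty,0,s,\rdy\rangle$.
\end{itemize}
The operators $;$, $\sqcup$ and ${}^*$ denote composition, union and reflexive transitive closure. The other constructs are regular expressions over actions:
\[
\begin{array}{rcl}
ch{*} &=& \bigl((\pskip\sqcup W(0,\true,\{ch{*}\}));\mathsf{do}(ch{*})\bigr)\sqcup W^\infty(\{ch{*}\})\\
\mathsf{if}\ B\ \mathsf{then}\ c_1\ \mathsf{else}\ c_2 &=& (B?;c_1)\sqcup(\neg B?;c_2)\\
\mathsf{while}\ B\ \mathsf{do}\ c &=& (B?;c)^*;\neg B?\\
\evo{f}{B} &=& (\pskip\sqcup W(f,B,\emptyset));\neg B?\\
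\evo{f}{B}\unrhd\talloblong_{i\in I}(ch_i{*}\to c_i) &=& (\pskip\sqcup W(f,B,\{ch_i{*}\}_{i\in I}));\bigl(\neg B?\sqcup\bigsqcup_{i\in I}(\mathsf{do}(ch_i{*});c_i)\bigr)
\end{array}
\]
Multiplying out the choices gives the big-step rules of~\cite{Zhan23}.

\paragraph{Trace synchronization.}
We write $h_1\|_{cs}h_2\Downarrow h$ if the triple $(h_1,h_2,\epsilon)$ can be rewritten to $(\epsilon,\epsilon,h)$ by the steps below and their mirror images. Each step inspects the heads of the first two traces and appends one event to the third.
\begin{enumerate}
\item[(S1)] Remove heads $\langle ch!,v\rangle$ and $\langle ch?,v\rangle$ with $ch\in cs$, and append $\langle ch,v\rangle$.
\item[(S2)] Move a head that is a communication event on a channel outside $cs$.
\item[(S3)] Remove heads $\langle d,f_1,s_1,\rdy_1\rangle$ and $\langle d,f_2,s_2,\rdy_2\rangle$ with compatible ready sets, and append $\langle d,f_1\uplus f_2,s_1\uplus s_2,(\rdy_1\cup\rdy_2)-cs\rangle$.
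\item[(S4)] Do the same when the first head has duration $d_1>d$, but replace that head by $\langle d_1-d,f_1,p_1(d),\rdy_1\rangle$, where $p_1$ is its trajectory.
\item[(S5)] If one trace is empty, move a wait event from the head of the other. If the other begins with a communication on $cs$, discard that trace and append $\delta$.
\end{enumerate}
The process $c_1\|_{cs}c_2$ leads from $(s_1\uplus s_2,h_0)$ to $(s_1'\uplus s_2',h_0\cat h)$ if each $c_i$ leads from $(s_i,\epsilon)$ to some $(s_i',h_i)$ and $h_1\|_{cs}h_2\Downarrow h$.

\section{Hybrid Hoare logic}\label{sec:logic}

\subsection{Basic Notions}

\emph{Sorts} are generated from $\mathsf{nat}$ and $\mathsf{real}$ by forming tuples and finite lists. An event is a pair of a natural number, its \emph{tag}, and a list of reals. The tag records the discrete data: kind, channel, field, ready set, and whether the duration is infinite. The events produced by a given process have finitely many tags, which can be read off its syntax.

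The \emph{size} $\|a\|$ of a number is its absolute value. The size of a tuple is the largest size of a component. The size of a list is the maximum of its length and the sizes of its entries. A sequence of values \emph{converges} to $a$ if its list lengths and natural entries eventually agree with those of $a$, and its real entries converge to those of $a$. By the Bolzano--Weierstrass theorem, every sequence of bounded size in a fixed sort has a convergent subsequence.

The letters $n$ and $m$ always range over positive integers. The \emph{grid} $G_{n,m}$ of a sort is the finite set of values of size at most $n$ whose real entries are multiples of $1/m$. The value $\rho_m(a)$ is obtained by rounding each real entry of $a$ towards zero to a multiple of $1/m$. We identify values whose real entries are rational with natural numbers, by a fixed primitive recursive coding. For an expression $e$ and a rational point $q$, let $e_m(q)$ be a rational number within $1/m$ of $e(q)$, computed by a fixed algorithm.

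\subsection{Assertion Logic and Hoare Triples}

There are four kinds of \emph{atom}:
\begin{enumerate}
\item[(A1)] bounded formulas of arithmetic in $\mathsf{nat}$ variables, and equations between terms built from variables, natural constants, tuples, $\epsilon$, one-element lists and concatenation;
\item[(A2)] $e\ge0$ and $e>0$, where the variables of $e$ have sort $\mathsf{real}$ or $\mathsf{nat}$;
\item[(A3)] $\Out(i,x)$, saying that the real vector $x$ lies in none of the open rational boxes enumerated by the $i$-th Turing machine;
\item[(A4)] $\Arc_{f,\chi}(x,d,y)$ for a basic condition $\chi$, saying that $d>0$ and that the solution of the ODE with field $f$ and initial value $x$ exists on $[0,d]$, ends at $y$, and satisfies $\chi$ on $(0,d)$.
\end{enumerate}
\emph{Assertions} are built from atoms by connectives, quantifiers and \emph{closure}. If $\varphi(u,v)$ has two distinguished tuples of variables of the same sorts, then $[\varphi]^*(a,b)$ says that $(a,b)$ is in the reflexive transitive closure of $\varphi$. Other free variables of $\varphi$ are parameters. A compound term in the place of a variable abbreviates an existentially quantified equation. The atoms $\Arc_{f,\true}$ express the modalities of FOD. Conversely, every assertion can be expressed in second-order arithmetic, and hence in FOD.

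\begin{definition}
A \emph{$\Sigma$-formula} is built from atoms by $\wedge$, $\vee$, $\exists$ and closure only. A \emph{$\Pi$-formula} is the negation of a $\Sigma$-formula.
\end{definition}

Every Boolean expression is equivalent to a formula of each class. By quantifier elimination~\cite{Tarski51}, so is every first-order formula of real arithmetic. Trace safety properties such as ``$B$ holds throughout every wait event'' are $\Pi$-formulas: a violation is witnessed by a splitting of the trace and a state that is the start of a wait event or is reached from it by an $\Arc$. The atoms (A3) serve only to make every effective $F_\sigma$ subset of $\RR^r$ definable by a $\Sigma$-formula.

Let $\gamma$ be the trace variable, and let $w=(x,\gamma)$ be the configuration variables of a process $c$. All other variables are \emph{logical}. A triple $\spec{P}{c}{Q}$ is \emph{valid} if, for all values of the logical variables, $c$ leads from configurations satisfying $P$ only to configurations satisfying $Q$.

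For $B=\bigvee_j\chi_j$ with each $\chi_j$ basic, define the $\Sigma$-formula
\[
\Ev_{f,B}(x,d,y)\ \equiv\ d>0\wedge[\varphi]^*((x,0),(y,d)),\qquad
\varphi((u,t),(v,t'))\ \equiv\ B(u)\wedge\bigvee\nolimits_j\Arc_{f,\chi_j}(u,t'-t,v).
\]

\begin{lemma}\label{lem:ev}
$\Ev_{f,B}(x,d,y)$ holds iff $d>0$ and the solution $p$ from $x$ exists on $[0,d]$, ends at $y$, and satisfies $B$ on $[0,d)$.
\end{lemma}
\begin{proof}
Consecutive arcs join to give such a solution. Conversely, a solution of an analytic ODE on $[0,d]$ is analytic on a neighbourhood of $[0,d]$. So for each expression $e$ in $B$, the function $e\circ p$ either vanishes identically or has finitely many zeros in $[0,d]$. Choose $0=t_0<\dots<t_l=d$ so that all these functions have constant sign on each $(t_i,t_{i+1})$. One $\chi_j$ then holds throughout each of these intervals, and $B$ holds at $p(t_i)$ for $i<l$.
\end{proof}

It follows that the relation of each action $\alpha$ is defined by a $\Sigma$-formula $R_\alpha(u,v)$. Each of (S1)--(S5), restricted to the finitely many tags of two given processes, is also a $\Sigma$-formula; in (S4) we obtain $p_1(d)$ from $\Arc_{f_1,\true}$. Taking the closure gives a $\Sigma$-formula $\Sync(h_1,h_2,h)$ for the synchronization of their traces. So the relation of every process $c$ is defined by a $\Sigma$-formula $R_c$:
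\begin{gather*}
R_{c_1;c_2}(u,v)\equiv\exists u'.\,R_{c_1}(u,u')\wedge R_{c_2}(u',v),\qquad
R_{c_1\sqcup c_2}\equiv R_{c_1}\vee R_{c_2},\qquad R_{c^*}\equiv[R_c]^*,\\
R_{c_1\|_{cs}c_2}((z_1\uplus z_2,h_0),(x_1\uplus x_2,\gamma))\equiv\exists h_1,h_2,h.\bigwedge_{i=1,2}R_{c_i}((z_i,\epsilon),(x_i,h_i))\wedge\Sync(h_1,h_2,h)\wedge\gamma=h_0\cat h.
\end{gather*}

\subsection{Proof System}

\subsubsection{Discretization of assertions}
To each $\Sigma$-formula $\varphi(a)$ we attach a formula $\varphi^\sharp(n,m,q)$ of integer arithmetic. It has one variable, ranging over codes of rational values, for each free variable of $\varphi$. Put $\lambda(\xi)=\xi(1-\xi)$.
\begin{itemize}
\item For an atom (A1), $\varphi^\sharp$ says that $q$ satisfies $\varphi$.
\item $(e\ge0)^\sharp$ is $e_m(q)\ge-n/m$, and $(e>0)^\sharp$ is $e_m(q)\ge1/n-n/m$.
\item $\Out^\sharp$ holds at $(i,q)$ if no box enumerated by machine $i$ within $m$ steps contains the closed cube of radius $1/m$ around $q$.
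\item $\Arc_{f,\chi}^\sharp$ holds at a rational point $(x,d,y)$ if $d\ge1/n-n/m$ and there are $q_0,\dots,q_m\in G_{n,m}$ with $q_0=x$ and $q_m=y$ such that, for $0\le j\le m$,
\begin{align}
\Bigl\|q_j-q_0-\frac dm\sum_{i<j}f_m(q_i)\Bigr\|&\le n/m,\label{eq:int}\\
e_m(q_j)&\ge-n/m&&\text{for each conjunct $e\ge0$ of $\chi$},\label{eq:weak}\\
e_m(q_j)&\ge\lambda(j/m)^n-n/m&&\text{for each conjunct $e>0$ of $\chi$}.\label{eq:strict}
\end{align}
\item The translation commutes with $\wedge$ and $\vee$, and turns $\exists b$ into $\exists q'\in G_{n,m}$.
\item $([\varphi]^*)^\sharp$ holds at $(q,q')$ if there is a \emph{grid path} of length at most $n$ from $q$ to $q'$. This is a sequence in $G_{n,m}$ whose consecutive members satisfy $\varphi^\sharp(n,m,\cdot,\cdot)$.
\end{itemize}
Each $\varphi^\sharp$ is decidable, uniformly in $\varphi$. We write the translations of atoms as $\Pi^0_1$ formulas. The remaining quantifiers have primitive recursive bounds. By collection, Peano arithmetic (PA) therefore proves each $\varphi^\sharp$ equivalent to a $\Pi^0_1$ formula.

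\subsubsection{Axioms for assertions}
We add function symbols for $(m,a)\mapsto\rho_m(a)$, with values in $\mathsf{nat}$, and apply them to tuples of variables componentwise. Write $\forall^\infty n$ for $\exists n_0\forall n\ge n_0$. The recursively axiomatized theory $\Base$ consists of:
\begin{enumerate}
\item[(B1)] first-order logic with equality, PA for $\mathsf{nat}$, and the axioms of real closed fields for $\mathsf{real}$;
\item[(B2)] $[\varphi]^*(a,a)$, the step axiom $[\varphi]^*(a,b)\wedge\varphi(b,b')\to[\varphi]^*(a,b')$, and for every formula $\psi$ the induction axiom
\[\psi(a)\wedge\forall u,v\,(\psi(u)\wedge\varphi(u,v)\to\psi(v))\wedge[\varphi]^*(a,b)\to\psi(b);\]
\item[(B3)] the Archimedean axiom $\forall^\infty n\,\forall m.\ \rho_m(a)\in G_{n,m}$ for each sort;
\item[(B4)] the rounding axiom $A(a)\to\forall^\infty n\,\forall m.\ A^\sharp(n,m,\rho_m(a))$ for each atom $A$.
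\end{enumerate}
The rounding axiom for $\Arc$ is the only fact about ODEs in $\Base$.

\subsubsection{Rules for processes}
An \emph{oracle} is a set $\mathcal O$ of sentences. We write $\vdash_{\mathcal O}\spec{P}{c}{Q}$ for derivability by the rules of Fig.~\ref{fig:rules}. For sequential processes these are the rules of~\cite{Zhan23}, split along the regular expressions of Section~\ref{sec:sem} and with $\Ev$ in place of explicit solutions. Rule Par records the initial state in logical variables. It therefore accepts any precondition, whereas the rule of~\cite{Zhan23} needs a conjunction of conditions on the separate components.

\begin{figure}
\begin{gather*}
\frac{}{\spec{\forall v.\,R_\alpha(w,v)\to Q[v/w]}{\alpha}{Q}}\ \text{Act}\qquad
\frac{\spec{P}{c_1}{Q'}\quad\spec{Q'}{c_2}{Q}}{\spec{P}{c_1;c_2}{Q}}\ \text{Seq}\qquad
\frac{\spec{P}{c}{P}}{\spec{P}{c^*}{P}}\ \text{Rep}\\[2mm]
\frac{\spec{P}{c_1}{Q}\quad\spec{P}{c_2}{Q}}{\spec{P}{c_1\sqcup c_2}{Q}}\ \text{Choice}\qquad
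\frac{\spec{P'}{c}{Q'}\quad\Base+\mathcal O\vdash(P\to P')\wedge(Q'\to Q)}{\spec{P}{c}{Q}}\ \text{Conseq}\\[2mm]
\frac{\spec{x_1=z_1\wedge\gamma=\epsilon}{c_1}{Q_1}\qquad\spec{x_2=z_2\wedge\gamma=\epsilon}{c_2}{Q_2}}
{\{P\}\ c_1\|_{cs}c_2\ \left\{\begin{array}{l}\exists z_1,z_2,h_0,h_1,h_2,h.\ P[(z_1\uplus z_2,h_0)/w]\wedge Q_1[h_1/\gamma]\wedge Q_2[h_2/\gamma]\\ \qquad{}\wedge\Sync(h_1,h_2,h)\wedge\gamma=h_0\cat h\end{array}\right\}}\ \text{Par}
\end{gather*}
\caption{Rules for processes. In Par, the logical variables $z_1,z_2$ are not free in $P$, the variables $h_0,h_1,h_2,h$ are fresh, and $Q_i$ contains no program variable of the other component.}
\label{fig:rules}
\end{figure}

\begin{theorem}[Soundness]\label{thm:sound}
The axioms of $\Base$ are valid. If the sentences of $\mathcal O$ are true and $\vdash_{\mathcal O}\spec{P}{c}{Q}$, then $\spec{P}{c}{Q}$ is valid.
\end{theorem}
\begin{proof}[Proof for Theorem~\ref{thm:sound}]
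Axioms (B1) and (B2) are standard. Axiom (B3) holds because rounding does not increase size. We check (B4) for each kind of atom.
\begin{itemize}
\item (A1): rounding fixes natural numbers and commutes with the constructors.
\item (A2): let $L$ be a Lipschitz constant of $e$ on the cube of radius $1$ around $a$. Then $e_m(\rho_m(a))\ge e(a)-(L+1)/m$. It suffices that $n\ge L+1$ and, in the strict case, $n\ge1/e(a)$.
\item (A3): the cube of radius $1/m$ around $\rho_m(x)$ contains $x$.
\item (A4): let $p$ be the solution, $v(\xi)=p(\xi d)$ and $q_j=\rho_m(v(j/m))$. Fix a box containing all points within distance $1$ of the trajectory. On this box, let $M$ bound $\|f\|$, and let $L$ be a Lipschitz constant for $f$ and for the expressions of $\chi$. For $\xi\in[i/m,(i+1)/m]$ we have $\|v(\xi)-q_i\|\le(dM+1)/m$. Hence
\[\|f(v(\xi))-f_m(q_i)\|\le K/m,\qquad K=L(dM+1)+1.\]
Now $v(j/m)=v(0)+d\int_0^{j/m}f(v(\xi))\,d\xi$, and rounding moves each of $v(j/m)$, $v(0)$ and $d$ by at most $1/m$. So the left side of~\eqref{eq:int}, with $\rho_m(d)$ for $d$, is at most $(dK+M+3)/m$. Also $e_m(q_j)\ge e(v(j/m))-(L+1)/m$, which gives~\eqref{eq:weak}.

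For a conjunct $e>0$, the function $e\circ v$ is analytic near $[0,1]$ and positive on $(0,1)$. It thus equals $\xi^{l_0}(1-\xi)^{l_1}g(\xi)$ for some $l_0,l_1\in\NN$ and some $g$ that is continuous and positive on $[0,1]$. As $\lambda\le1/4$, we get
\begin{equation}\label{eq:margin}
e(v(\xi))\ge\lambda(\xi)^n\quad\text{on $[0,1]$, for all large $n$.}
\end{equation}
This gives~\eqref{eq:strict}. The remaining conditions hold when $n\ge1/d$ and $n\ge\max\|v\|$. None of these thresholds for $n$ depends on $m$.
\end{itemize}
Rule Act is sound because $R_\alpha$ defines $\alpha$. For Par, consider a run from $(s_1\uplus s_2,h_0)$ and give $z_i$ the value $s_i$. The premises show that the two component runs end in $Q_1$ and $Q_2$, so their traces witness the postcondition. The other rules are standard.
\end{proof}

\section{Arithmetical relative completeness}\label{sec:complete}

The proof has two steps. We first derive strongest postconditions without an oracle, which leaves a single entailment. We then reduce that entailment to integer arithmetic.

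\subsection{Strongest Postconditions}

Put $\post(c,P)\equiv\exists u.\,P[u/w]\wedge R_c(u,w)$. This is a $\Sigma$-formula whenever $P$ is one.

\begin{lemma}\label{lem:sp}
For every process $c$ and every assertion $P$, we have $\vdash_\emptyset\spec{P}{c}{\post(c,P)}$.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:sp}]
We use induction on $c$, viewing sequential processes as regular expressions. In each case we apply the corresponding rule and Conseq.
\begin{itemize}
\item Action: $P\to\forall v\,(R_\alpha(w,v)\to\post(\alpha,P)[v/w])$ is logically valid.
\item Sequence: $\post(c_2,\post(c_1,P))$ is logically equivalent to $\post(c_1;c_2,P)$.
\item Choice: each $\post(c_i,P)$ logically implies $\post(c_1\sqcup c_2,P)$.
\item Repetition: let $J=\post(c^*,P)$. The first two axioms of (B2) give $P\to J$ and $\post(c,J)\to J$. The induction hypothesis then yields $\spec{J}{c}{J}$.
\item Parallel composition: the induction hypothesis yields the premises of Par with $Q_i=R_{c_i}((z_i,\epsilon),(x_i,\gamma))$. The resulting postcondition is logically equivalent to $\post(c_1\|_{cs}c_2,P)$.\qedhere
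\end{itemize}
\end{proof}

This already recovers completeness relative to FOD, for arbitrary assertions.

\begin{corollary}\label{cor:fod}
Every valid triple $\spec{P}{c}{Q}$ is derivable from one true sentence, the universal closure of $\post(c,P)\to Q$.
\end{corollary}

\subsection{Exactness of the Discretization}

The next two lemmas show that discretization loses nothing. Only the first has to be provable in $\Base$. The second is used outside the proof system, to show that the oracle sentence is true.

\begin{lemma}\label{lem:round}
For every $\Sigma$-formula $\varphi$, $\Base$ proves $\varphi(a)\to\forall^\infty n\,\forall m.\ \varphi^\sharp(n,m,\rho_m(a))$.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:round}]
We use induction on $\varphi$ and argue in $\Base$. Atoms are covered by (B4). For a conjunction, take the larger of the two thresholds. For a disjunction, take the threshold of a true disjunct. If $b$ witnesses $\exists b\,\psi$, then (B3) and the induction hypothesis show that $\rho_m(b)$ witnesses the translation, for all large $n$ and all $m$.

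For $[\psi]^*(a,b)$, apply the induction axiom of (B2) to the following property of $b$:
\[\exists l\ \forall^\infty n\ \forall m.\ \text{there is a grid path of length $l$ from $\rho_m(a)$ to $\rho_m(b)$}.\]
It holds for $b=a$ with $l=0$, by (B3). Suppose that it holds for $b$ and that $\psi(b,b')$. By (B3) and the induction hypothesis for $\psi$, the path can be extended by $\rho_m(b')$ for all large $n$ and all $m$. So the property holds for $b'$ with length $l+1$. Finally, raise the threshold to at least $l$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\varphi$ be a $\Sigma$-formula and fix $n$. Suppose that $m_k\to\infty$, that the rational values $a_k$ converge to $a$, and that $\varphi^\sharp(n,m_k,a_k)$ holds for all $k$. Then $\varphi(a)$ holds.
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:limit}]
We use induction on $\varphi$, passing to subsequences freely.
\begin{itemize}
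\item (A1): natural entries are eventually constant, and the constructors preserve convergence.
\item (A2): $e_{m_k}(a_k)\to e(a)$. So $e(a)\ge0$ in the weak case and $e(a)\ge1/n$ in the strict case.
\item (A3): the machine index is eventually constant. An enumerated open box containing the limit point would, for large $k$, appear within $m_k$ steps and contain the cube around the $k$-th point.
\item (A4): let $a_k=(x_k,d_k,y_k)$ and $a=(x,d,y)$. Then $d\ge1/n$. Let $v_k$ be the piecewise linear function on $[0,1]$ with $v_k(j/m_k)=q_j$, where the $q_j$ are the witnesses at precision $m_k$. Its values have size at most $n$. Let $M$ bound $\|f\|$ on the points of size at most $n$. Subtracting consecutive instances of~\eqref{eq:int} shows that $v_k$ is Lipschitz with constant $2n+|d_k|(M+1)$. By the Arzel\`a--Ascoli theorem we may assume that $v_k$ converges uniformly to some $v$, with $v(0)=x$ and $v(1)=y$.

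Fix $\xi\in[0,1]$, take $j=\lfloor\xi m_k\rfloor$, and let $k\to\infty$. Then~\eqref{eq:int} becomes $v(\xi)=x+d\int_0^\xi f(v(\eta))\,d\eta$. So $t\mapsto v(t/d)$ is the solution from $x$. Inequalities~\eqref{eq:weak} and~\eqref{eq:strict} become $e(v(\xi))\ge0$ and $e(v(\xi))\ge\lambda(\xi)^n$. As $\lambda>0$ on $(0,1)$, the solution satisfies $\chi$ on $(0,d)$.
\item Connectives: conjunction is immediate. For a disjunction, one disjunct holds for infinitely many $k$.
\item Existential quantifier: the witnesses have size at most $n$, so a subsequence converges. By the induction hypothesis its limit is a witness.
\item Closure: we may assume that the grid paths have the same length $l\le n$ and converge member by member. By the induction hypothesis the limits form a path with the required endpoints.\qedhere
\end{itemize}
\end{proof}

In particular, $\varphi(a)$ holds at a real vector $a$ iff there is $n$ such that, for every $m$, some $q\in G_{n,m}$ with $\|q-a\|\le1/m$ satisfies $\varphi^\sharp(n,m,q)$. Together with (A3), this shows that the $\Sigma$-definable subsets of $\RR^r$ are exactly the effective $F_\sigma$ sets. The $\Pi$-definable ones are the effective $G_\delta$ sets.

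We can now prove the main theorem.

\begin{theorem}[Arithmetical Relative Completeness]\label{thm:main}
Let $c$ be an HCSP process, $P$ a $\Sigma$-formula and $Q$ a $\Pi$-formula. From these one can compute a $\Pi^0_2$ sentence $\Theta$ of $(\NN,+,\cdot)$ and a derivation of $\vdash_{\{\Theta\}}\spec{P}{c}{Q}$, such that $\Theta$ is true iff the triple is valid. Hence such a triple is valid iff it is derivable from the true $\Pi^0_2$ sentences of arithmetic.
\end{theorem}
\begin{proof}[Proof for Theorem~\ref{thm:main}]
Write $Q=\neg Q'$ with $Q'$ a $\Sigma$-formula. Let $\Err$ be the existential closure of $\post(c,P)\wedge Q'$. It is a $\Sigma$-sentence, and it is true iff the triple is invalid. Let $\Theta$ be
\[\forall n\,\exists m.\ \neg\Err^\sharp(n,m),\]
put into $\Pi^0_2$ form within PA.

By Lemma~\ref{lem:round}, $\Base+\Theta$ proves $\neg\Err$, and hence $\post(c,P)\to Q$. Lemma~\ref{lem:sp} and Conseq then give the derivation. All these constructions are effective.

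If $\Theta$ is true, the triple is valid by Theorem~\ref{thm:sound}. If $\Theta$ is false, there is an $n$ such that $\Err^\sharp(n,m)$ holds for all $m$. Then $\Err$ is true by Lemma~\ref{lem:limit}, so the triple is invalid.
\end{proof}

The sentence $\Theta$ says that a deterministic integer program, the search for $m$, halts on every input $n$. Each numerical instance of a true $\Theta$ is provable in PA, so one use of the $\omega$-rule can replace the oracle. The proof uses nothing about actions except that they are $\Sigma$-definable. It therefore also applies to the safety formulas $P\to[c]Q$ of d$\mathcal{L}$ in which $P$, $Q$, the tests and the domains are formulas of real arithmetic.

\paragraph{Example.}
The triple
\[\spec{y=1\wedge z=0\wedge t=0}{\langle\dot y=-z,\dot z=y,\dot t=1\,\&\,t<1\rangle}{y^2+z^2=1}\]
is valid, but every neighbourhood of its final state contains an error. Fixing $n$ restricts the errors to $|y^2+z^2-1|\ge1/n$, and a sufficiently large $m$ excludes those.

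\section{Completeness for livelock and divergence}\label{sec:live}

\subsection{Infinite Traces}

We now let repetitions run forever, as in the small-step semantics of~\cite{Zhan23}. Add two events $\tau$ and $\mathsf{end}$, and two actions with the same names that append them. For a sequential process $c$, let $c'$ be the regular expression obtained as follows. First replace each subexpression $c_1^*$ by $(c_1;\tau)^*$. Then replace each $W(f,B,\rdy)$ by $W(f,B,\rdy)^*$, and each $W^\infty(\rdy)$ by $\false?$. Thus iterations are visible, and time passes in arbitrary finite portions. The \emph{partial process} of $c$ is
\[c^\partial=\pre\bigl(c';\mathsf{end};W(0,\true,\emptyset)^*\bigr),\]
where $\pre$ takes all prefixes of action sequences:
\begin{align*}
\pre(\alpha)&=\pskip\sqcup\alpha, & \pre(c_1;c_2)&=\pre(c_1)\sqcup(c_1;\pre(c_2)),\\
\pre(c_1^*)&=c_1^*;\pre(c_1), & \pre(c_1\sqcup c_2)&=\pre(c_1)\sqcup\pre(c_2).
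\end{align*}
We define $(c_1\|_{cs}c_2)^\partial$ as the parallel composition of $c_1^\partial$ and $c_2^\partial$ that uses only (S1)--(S3), where (S2) also moves $\tau$ and $\mathsf{end}$. The new actions and this synchronization are $\Sigma$-definable. So Theorem~\ref{thm:sound} and Lemma~\ref{lem:sp} hold for partial processes, with the same proofs.

The traces of $c^\partial$ from $(s,\epsilon)$ are closed under prefixes. Indeed, each action appends at most one event, and a synchronization stopped early is a synchronization of prefixes. An \emph{infinite trace of $c$ from $s$} is an infinite sequence of events whose finite prefixes are all such traces. Every real-valued choice is recorded in the trace, and every iteration produces an event. So each finite trace comes from finitely many runs, and by K\"onig's lemma the infinite traces are exactly the traces of infinite runs.

Let $F(h,h')$ be an assertion about two traces whose other free variables are logical. The judgement $\{P\}\ c\downarrow F$ is \emph{valid} if the following holds for all values of the logical variables and all $(s,\epsilon)$ satisfying $P$: no infinite trace of $c$ from $s$ has prefixes $h_0\sqsubset h_1\sqsubset\cdots$ with $F(h_i,h_{i+1})$ for all $i$. Here $\sqsubset$ is the proper prefix relation, which is $\Sigma$-definable.

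Let $\dur(h)$ be the total duration of $h$, and $\disc(h)$ the number of its events other than waits. Let $\mu(h)$ be $\dur(h)+\disc(h)$ plus the largest size of a state recorded in $h$ (zero if there is none). The graphs of these functions are $\Sigma$-definable, by closures that consume $h$ one event at a time. So the following are instances with a $\Sigma$-formula $F$.
\begin{itemize}
\item \emph{Freedom from livelock and Zeno behaviour.} Take $F\equiv\disc(h')>\disc(h)\wedge\dur(h')\le t$, with $t$ a fresh logical variable. The judgement excludes infinitely many discrete events in finite time.
\item \emph{Freedom from divergence.} Let $F$ say that $\mu(h')\ge\mu(h)+1$ and that $h'$ has fewer $\mathsf{end}$ events than $c$ has sequential components. The judgement excludes endless iteration, endless waiting or evolution, and blow-up of a solution.
\end{itemize}
A triple together with freedom from divergence expresses weak total correctness. We say ``weak'' because an evolution can also be blocked at a boundary point that belongs to its domain, and this judgement does not count blocking as divergence.

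\subsection{The Variant Rule}

Let $z$ list the logical variables of $P$ and the parameters of $F$, together with a fresh copy $z_0$ of the program variables $x$. Let $C$ and $V$ be formulas with only the displayed free variables, and let $\prec$ be an arithmetical relation on $\NN$. The rule is
\[
\frac{\begin{array}{c}
\spec{P\wedge x=z_0\wedge\gamma=\epsilon}{c^\partial}{C(z,\gamma)}\qquad
\Base\vdash C(z,h)\to\exists i.\,V(z,h,i)\qquad \prec\text{ is well-founded}\\
\Base\vdash V(z,h,i)\wedge h\sqsubset h'\wedge F(h,h')\wedge C(z,h')\to\exists j.\,j\prec i\wedge V(z,h',j)
\end{array}}{\{P\}\ c\downarrow F}\ \text{Var}
\]
It is sound, since prefixes $h_0\sqsubset h_1\sqsubset\cdots$ violating the conclusion would all satisfy $C$ and would yield an infinite descent in $\prec$.

A process may have continuum many choices at each step. The next lemma shows that a variant with integer codes is still enough. By a \emph{tree} we mean a nonempty prefix-closed set of finite sequences of positive integers.

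\begin{lemma}\label{lem:variant}
From a $\Sigma$-formula $S(u,v)$ with no other free variables, one can compute a decidable tree $T$ and a formula $V(u,\sigma)$ with the following properties.
\begin{enumerate}
\item $\Base$ proves $V(u,\epsilon)$ and $V(u,\sigma)\wedge S(u,v)\to\exists n.\ \sigma\cat n\in T\wedge V(v,\sigma\cat n)$.
\item If $T$ has an infinite branch, then there are $a_0,a_1,\dots$ with $S(a_i,a_{i+1})$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof for Lemma~\ref{lem:variant}]
For $\sigma=(n_0,\dots,n_{l-1})$, let $H(\sigma,m,q)$ be the arithmetical formula saying that there are $q_0,\dots,q_l$ with $q_l=q$ and
\[q_i,q_{i+1}\in G_{n_i,m}\quad\text{and}\quad S^\sharp(n_i,m,q_i,q_{i+1})\qquad\text{for all }i<l.\]
Define
\[V(u,\sigma)\equiv\forall m.\,H(\sigma,m,\rho_m(u)),\qquad T=\{\sigma:\forall m\le|\sigma|\ \exists q.\,H(\sigma,m,q)\},\]
where $|\sigma|$ is the length of $\sigma$. The set $T$ is decidable because grids are finite. Truncating the sequences $q_0,\dots,q_l$ shows that it is a tree.

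For (1), the formula $V(u,\epsilon)$ holds trivially. Assume $V(u,\sigma)$ and $S(u,v)$. By (B3) and Lemma~\ref{lem:round}, there is an $n$ such that, for all $m$, the values $\rho_m(u)$ and $\rho_m(v)$ lie in $G_{n,m}$ and satisfy $S^\sharp(n,m,\cdot,\cdot)$. Appending $\rho_m(v)$ gives $V(v,\sigma\cat n)$, which implies $\sigma\cat n\in T$.

For (2), let $(n_i)$ be a branch. Its prefix of length $m$ gives a sequence $q^m_0,\dots,q^m_m$ at precision $m$, with $\|q_i^m\|\le n_i$ for $i<m$. By a diagonal argument there is a sequence of precisions along which $q^m_i$ converges, for each $i$, to some $a_i$. Lemma~\ref{lem:limit} with $n=n_i$ gives $S(a_i,a_{i+1})$.
\end{proof}

\begin{theorem}[Completeness for Infinite Traces]\label{thm:live}
Let $c$ be an HCSP process, and let $P$ and $F$ be $\Sigma$-formulas. From these one can compute a decidable tree $T$ and a derivation of $\{P\}\ c\downarrow F$ whose only oracle premise is that $T$ has no infinite branch. This premise is true iff the judgement is valid.
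\end{theorem}
\begin{proof}[Proof for Theorem~\ref{thm:live}]
Let $C\equiv\exists x.\,\post(c^\partial,P\wedge x=z_0\wedge\gamma=\epsilon)$. Lemma~\ref{lem:sp} gives the first premise of Var without an oracle. Apply Lemma~\ref{lem:variant} to
\[S((z,h),(z',h'))\ \equiv\ z'=z\wedge h\sqsubset h'\wedge F(h,h')\wedge C(z,h').\]
Let $\sigma'\prec\sigma$ mean that $\sigma'\in T$ and $\sigma'$ extends $\sigma$ by one entry. This relation is well-founded iff $T$ has no infinite branch. Part (1) of the lemma gives the two premises about $V$. This completes the derivation, and by soundness the judgement is valid if $T$ has no infinite branch.

Suppose that $T$ has an infinite branch. Part (2) gives a value of $z$ and traces $h_1\sqsubset h_2\sqsubset\cdots$ with $C(z,h_i)$ and $F(h_i,h_{i+1})$ for all $i\ge1$. They are all traces of $c^\partial$ from the same configuration $(z_0,\epsilon)$, which satisfies $P$. By prefix closure their union is an infinite trace, so the judgement is invalid.
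\end{proof}

\section{Optimality}\label{sec:optimal}

Consider any calculus with a recursively enumerable set of finitary rules. Its theorems form a $\Sigma^0_2$ set if the oracle consists of the true $\Sigma^0_2$ sentences. They form a hyperarithmetical set if the oracle is the whole theory of $(\NN,+,\cdot)$. So a $\Pi^0_2$-hard validity problem has no sound and complete calculus with the first oracle, and a $\Pi^1_1$-hard one has none with the second. We use two classical facts~\cite{Rogers67}. Totality of Turing machines is $\Pi^0_2$-complete. There is a uniformly decidable sequence of trees $T_k$ for which the set of $k$ such that $T_k$ has no infinite branch is $\Pi^1_1$-complete.

\begin{theorem}[Optimality]\label{thm:optimal}\leavevmode
\begin{enumerate}
\item For every signature, validity of the triples in Theorem~\ref{thm:main} is $\Pi^0_2$-complete. For a signature with one suitable entire function, this holds even if $P$ and $Q$ are Boolean expressions.
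\item If $Q$ may be a $\Sigma$-formula, or $P$ a $\Pi$-formula, then validity is $\Pi^1_1$-hard.
\item If the signature may contain a computable $C^\infty$ function, then validity is $\Pi^1_1$-hard, even for one continuous evolution and Boolean expressions $P$ and $Q$.
\item Validity of the judgements in Theorem~\ref{thm:live} is $\Pi^1_1$-complete, even for livelock freedom of sequential polynomial processes.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof for Theorem~\ref{thm:optimal}]
The upper bounds follow from Theorems~\ref{thm:main} and~\ref{thm:live}.

(1) Let machine $\kappa(k,i)$ enumerate the interval $(-1,1)$ if machine $k$ halts on input $i$, and nothing otherwise. Then $\spec{\exists i.\,\Out(\kappa(k,i),0)}{\pskip}{\false}$ is valid iff machine $k$ is total.

For the second claim, let $\langle k,i\rangle=(k+i)(k+i+1)/2+i$. Put $b_{\langle k,i\rangle}=2^{-t}$ if machine $k$ halts on $i$ after exactly $t$ steps, and $b_{\langle k,i\rangle}=0$ if it never halts. This is a computable sequence of reals. The function
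\[g(y)=\sum_{j\ge0}2^{-j}b_j\,\frac{\sin\pi(y-j)}{\pi(y-j)}\]
is computable. It is entire because each fraction has modulus at most $\exp(\pi|\mathrm{Im}\,y|)$. Moreover $g(j)=2^{-j}b_j$ for $j\in\NN$. Hence $\spec{\true}{y:=0;(y:=y+1)^*}{g(\langle k,y\rangle)>0}$ is valid iff machine $k$ is total.

(2) Let $J_\sigma\subseteq(0,1)$ be the open rational interval whose irrational points are those with a continued fraction expansion beginning with $\sigma$. Intervals for different sequences of the same length are disjoint, and extending $\sigma$ shrinks $J_\sigma$. Let $Q_k(y)$ be a $\Sigma$-formula saying that $y$ is rational or lies in $J_\sigma$ for some $\sigma\notin T_k$. Each of $\spec{0<y<1}{\pskip}{Q_k}$ and $\spec{\neg Q_k}{\pskip}{\neg(0<y<1)}$ is valid iff $T_k$ has no infinite branch.

(3) Let $U_l$ be the union of the intervals $k+J_\sigma$ over all $k$ and all $\sigma\in T_k$ of length $l$. These sets decrease, and $\bigcap_lU_l$ meets $(k,k+1)$ iff $T_k$ has an infinite branch. The set
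\[O=\bigcup\nolimits_l U_l\times(-1,1-2^{-l})\]
contains $\{y\}\times[0,1)$ iff $y\in\bigcap_lU_l$, and it contains no point $(y,1)$. It is the union of a computable sequence of open rational boxes. For the $j$-th box, compute a smooth bump function that is positive on the box and zero elsewhere, scaled so that its derivatives of order at most $j$ are bounded by $2^{-j}$. The sum $g$ of these functions is computable, smooth, and positive exactly on $O$. So
\[\spec{k<y<k+1\wedge t=0}{\langle\dot t=1\,\&\,g(y,t)>0\rangle}{t\ne1}\]
is valid iff $T_k$ has no infinite branch.

(4) We use the standard reduction for unbounded choice (cf.~\cite{AP86,Miller00}). Consider
\[\sigma:=\epsilon;\ \mathsf{while}\ \sigma\in T_k\ \mathsf{do}\ \bigl(ch?y;\ i:=1;\ (\mathsf{while}\ i<y\ \mathsf{do}\ i:=i+1);\ \sigma:=\sigma\cat i\bigr).\]
The sequence $\sigma$ is stored as a number, and its test and update are computed by terminating counter programs. An infinite branch of $T_k$, supplied as input without delay, gives a livelock. If there is no such branch, every run has only finitely many discrete events.
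\end{proof}

It remains to consider polynomial processes whose assertions are Boolean expressions. Their validity problem is in $\Pi^0_2$ by Theorem~\ref{thm:main}, and it is $\Pi^0_1$-hard because they simulate counter machines. Whether it is in $\Pi^0_1$ depends on a question about ODEs alone.

An instance of \emph{bounded reachability} consists of a polynomial field $f$ and conjunctions $X,D,Y$ of weak polynomial inequalities, all with rational coefficients, where $D$ includes an explicit bound $\|x\|\le N$. It asks whether some solution on $[0,1]$ starts in $X$, stays in $D$ and ends in $Y$. This problem contains the bounded continuous Skolem problem~\cite{BDJB10}, whose decidability is known under Schanuel's conjecture~\cite{COW16} and is otherwise open.

\begin{theorem}\label{thm:br}
Validity of polynomial triples whose assertions are Boolean expressions is in $\Pi^0_1$ iff bounded reachability is decidable.
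\end{theorem}
\begin{proof}[Proof for Theorem~\ref{thm:br}]
Suppose that bounded reachability is decidable. The sentence $\Err$ of such a triple contains no atom $\Out$. Unfold its closures, choose disjuncts, and fix all natural entries and list lengths, in all possible ways. This writes $\Err$ as a recursively enumerable disjunction of sentences $\exists z\,\psi$, where $z$ is a real vector and $\psi$ is a finite conjunction of inequalities and $\Arc$ atoms.

By~\eqref{eq:margin}, $\exists z\,\psi$ is true iff for some $n$ it is true in the following stronger form. The vector $z$ and all trajectories have size at most $n$. Each strict inequality on $z$, including the positivity of durations, holds with margin $1/n$. Each strict conjunct along an arc holds with margin $\lambda(\xi)^n$. Now rescale all arcs to $[0,1]$ and run them side by side, with a clock $\xi$ and with $\dot z=0$. The stronger form becomes an instance of bounded reachability. Hence invalidity is recursively enumerable.

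Conversely, suppose that validity is in $\Pi^0_1$. An instance of bounded reachability is positive iff
\[\spec{X\wedge t=0}{\langle\dot x=f,\dot t=1\,\&\,D\wedge t<1\rangle}{\neg(t=1\wedge Y)}\]
is invalid, since $D$ is closed. So the positive instances are recursively enumerable. The instance is also expressed by the $\Sigma$-sentence $\varphi\equiv\exists x,y.\,X(x)\wedge\Arc_{f,D}(x,1,y)\wedge Y(y)$. Here the duration is $1$ and there are no strict conjuncts. The thresholds in the proof of Theorem~\ref{thm:sound} thus depend only on $N$ and on bounds for the given polynomials and their gradients over a known box. So we can compute an $n$ such that $\varphi$ implies $\forall m\,\varphi^\sharp(n,m)$. The reverse implication is Lemma~\ref{lem:limit}. Therefore the negative instances are recursively enumerable too.
\end{proof}

\section{Conclusion}\label{sec:concl}

For specifications with effective $F_\sigma$ preconditions and effective $G_\delta$ postconditions, partial correctness of HCSP needs exactly the $\Pi^0_2$ truths of integer arithmetic, rather than the theory of differential equations. Freedom from livelock and divergence needs only the well-foundedness of decidable trees.

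Two tasks remain. One is to determine the exact complexity for polynomial processes with semialgebraic assertions, which Theorem~\ref{thm:br} ties to bounded reachability. The other is to mechanize the calculus and to find classes of processes for which the oracle sentences have short proofs.

\end{document}
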